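\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\res}{res}

\title{Integrable Reductions of the KP-CH System and\\
a Bilinear Identity for the Full Camassa--Holm Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no two flows of the Kadomtsev--Petviashvili system attached to the
local Camassa--Holm hierarchy commute, and that, apart from fixed points, its first
reduction is exactly the locus where they all do. We then show that the full
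Camassa--Holm hierarchy, local and nonlocal, is equivalent to one bilinear identity,
written for Baker--Akhiezer functions or for three tau functions.

\medskip\noindent\emph{Mathematics Subject Classification:} 37K10; 35Q53
\end{abstract}

\section{Introduction}

The Camassa--Holm (CH) equation \cite{CH}
\begin{gather}\label{CH}
m_t=4mu_x+2m_xu,\qquad m=u-u_{xx},
\end{gather}
belongs to a hierarchy with two branches, one local and one nonlocal in $m$. Unlike
the Korteweg--de Vries (KdV) hierarchy, it has no tau structure in the sense of
\cite{DZ}. It is therefore natural to ask how much of the Kadomtsev--Petviashvili (KP)
theory survives for CH.

For KdV, the bi-Hamiltonian road to KP \cite{FMP} starts from the conservation laws
$\partial_nh=\partial_xH^{(n)}$ of the solution of $h_x+h^2=u+z^2$. The currents
$H^{(n)}$ can be computed from $h$ alone, so the Riccati equation can be dropped. The
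resulting flows commute, and they have a Baker--Akhiezer function which satisfies a
bilinear identity \cite{DJKM}.

Casati, Lorenzoni, Ortenzi and Pedroni \cite{CLOP} applied this procedure to the local
branch of CH and obtained the KP-CH system. Ortenzi \cite{Ort} found a three-field
reduction, called the first reduction, on which the flows commute and define a
function $\psi$. He conjectured that the generalizations of $\psi$ are the
Baker--Akhiezer functions of the integrable reductions of KP-CH, and asked whether the
local symmetries of CH are bilinear. Falqui and Ortenzi \cite{FO} then gave a Lax
operator for the first reduction and placed its flows on the Sato Grassmannian. They
remarked that the flows of a closely related enlarged system do not commute in general.
They left open the general commutativity problem, the interpretation of the whole
nonlocal branch, and the question of the tau function.

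In this paper we determine the integrable reductions of KP-CH and answer the question
on bilinearity for both branches.
\begin{itemize}
\item The KP-CH flows commute at a point if and only if it lies in the first reduction
or is fixed by all of them (Theorem~\ref{locus}). On the circle, the flows $t_0$, $t_1$
and any third one already force this alternative, while $t_0$ and $t_1$ alone do not
(Theorem~\ref{three}).
\item The even times, which carry the local CH hierarchy, have a second three-field
integrable reduction. Ortenzi's conjecture holds for it and for every integrable
reduction of the whole system (Propositions~\ref{second} and~\ref{BA}).
\item The full CH hierarchy is equivalent to one bilinear identity for Baker--Akhiezer
functions (Theorem~\ref{bil}), and to one Hirota identity (Theorem~\ref{tau}).
\end{itemize}

The last result has several precursors. It uses the reciprocal transformation between
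CH and KdV \cite{Fu,Sch,McK,Len}. Bilinear forms of the single equation \eqref{CH} are
known \cite{Par,Mat}, and Ohta, Maruno and Feng \cite{OMF} gave one with three tau
functions. Tau functions for models with positive and negative flows are constructed
in \cite{AvdL}. Prokofev and Zabrodin \cite{PZ} recently gave a bilinear formulation
of the Harry Dym hierarchy, whose flows are the counterpart of the local branch. What
we add is an identity that contains all the times of both branches, with a proof that
it characterizes the hierarchy.

\section{The full CH hierarchy and its Noether currents}\label{sec:CH}

We recall the construction of \cite{CLOP,Ort} in a form that treats the two branches
together. Let $m>0$ and $\lambda=z^2$. The Riccati equation
\begin{gather}\label{Ric}
g_x+g^2=\tfrac14+\lambda m
\end{gather}
has the formal solutions $h(\pm z)$ at infinity, where $h=\sqrt m\,z+O(1)$, and formal
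solutions $k_\pm=\pm\frac12+O(\lambda)$ at zero. On the circle the $k_\pm$ are unique,
because $\partial_x\pm1$ is invertible. On an interval we regard them as part of the
data; they are the nonlocal variables. Put
\begin{gather*}
v=\frac{2z}{h(z)-h(-z)}=\frac1{\sqrt m}+O(\lambda^{-1}),\qquad
\tilde v=\frac1{k_+-k_-}=1-2u\lambda+O(\lambda^2).
\end{gather*}
Subtracting two copies of \eqref{Ric} gives
\begin{gather}\label{vh}
vh-\tfrac12v_x=z,\qquad \tilde vk_\pm-\tfrac12\tilde v_x=\pm\tfrac12 .
\end{gather}
We use local times $T_3,T_5,\dots$ and nonlocal times $\sigma_1,\sigma_2,\dots$. In the
notation of \cite{Ort}, $T_{2j+1}=t_{2j-2}/2$ and $\sigma_j=-t_{-2j-2}$. To each time
$\theta$ we attach a Laurent polynomial $V_\theta$ in $\lambda$ and a Noether current:
\begin{gather*}
V_{T_{2j+1}}=(\lambda^jv)_{>0},\qquad V_{\sigma_j}=(\lambda^{-j}\tilde v)_{\le0},\qquad
N_\theta(g)=V_\theta g-\tfrac12\partial_xV_\theta .
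\end{gather*}
The subscripts select powers of $\lambda$. The \emph{full CH hierarchy} is
\begin{gather}\label{full}
\partial_\theta g=\partial_xN_\theta(g),\qquad g=h,\ k_+,\ k_- .
\end{gather}
Applying $\partial_x+2g$ we recover its bi-Hamiltonian form
\begin{gather*}
\lambda\,\partial_\theta m=
\bigl(\tfrac12(\partial_x-\partial_x^3)+\lambda(m\partial_x+\partial_xm)\bigr)V_\theta .
\end{gather*}
On the circle $\partial_x+2g$ is injective, so the two forms are equivalent. The time
$t=-\sigma_1$ gives \eqref{CH}, and $t_0=2T_3$ gives the local CH equation
$m_{t_0}=\frac14(\partial_x-\partial_x^3)m^{-1/2}$. By \eqref{vh},
\begin{gather}\label{asy}
\begin{aligned}
&N_{T_{2j+1}}(h)=z^{2j+1}+O(z),&\quad&N_{\sigma_j}(h)=O(z),&\quad&z\to\infty,\\
&N_{T_{2j+1}}(k_\pm)=O(\lambda),&&
N_{\sigma_j}(k_\pm)=\pm\tfrac12\lambda^{-j}+O(\lambda),&&\lambda\to0 .
\end{aligned}
\end{gather}

\section{The KP-CH system}

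Let $\cF$ be the algebra of smooth real functions on the circle or on an open interval.
We now drop \eqref{Ric} and take any series
\begin{gather*}
h=az+b+\sum_{i\ge1}h_iz^{-i},\qquad a>0,
\end{gather*}
with coefficients in $\cF$. Let $J^{(s)}$ be the unique series $\frac12z^{s+3}+O(z)$ in
the $\cF$-span $J_+$ of the $(\partial_x+h)^nz^2$, $n\ge0$. The \emph{KP-CH system}
\cite{CLOP,Ort} is
\begin{gather}\label{KPCH}
\frac{\partial h}{\partial t_s}=\partial_xJ^{(s)},\qquad s\ge0 .
\end{gather}
When \eqref{Ric} holds, $2J^{(2j-2)}=N_{T_{2j+1}}(h)$ and the odd times $t_s$ are trivial.

It is convenient to remove $a$ and $b$ from the currents. Set
\begin{gather*}
f'=\frac{f_x}{a},\qquad p=\frac{h-b}{a}=z+\sum_{i\ge1}p_iz^{-i},\qquad U=p_1,\qquad
\nabla f=f'+pf .
\end{gather*}
Let $H_+$ be the $\cF$-span of the $\nabla^n\cdot1$, $n\ge0$. It is complementary to
$H_-=z^{-1}\cF[[z^{-1}]]$, and we write $\pi_-$ for the projection on $H_-$ along $H_+$.
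There is a unique polynomial $B_n$ in $\nabla$, with coefficients in $\cF$, such that
\begin{gather*}
H^{(n)}:=B_n\cdot1=z^n+\sum_{i\ge1}H^n_iz^{-i}.
\end{gather*}
These are the usual KP currents of $p$. For example, $B_1=\nabla$ and $B_2=\nabla^2-2U$.
Since $\partial_x+h=a\nabla+b$, we have $J_+=z^2H_+$ and $J^{(s)}=\frac12z^2H^{(s+1)}$.
So \eqref{KPCH} consists of the vector fields
\begin{gather*}
X_nh=z^2\partial_xH^{(n)},\qquad X_n=\frac{\partial}{\partial T_{n+2}},\qquad
T_{n+2}=\frac{t_{n-1}}2,\qquad n\ge1 .
\end{gather*}
In components,
\begin{gather}\label{comp}
X_na=\partial_xH^n_1,\qquad X_nb=\partial_xH^n_2,\qquad
X_np=z^2(H^{(n)})'-(H^n_1)'p-(H^n_2)' .
\end{gather}
The main role will be played by the series
\begin{gather}
R=H^{(2)}-z^2=p'+p^2-2U-z^2=\sum_{i\ge1}R_iz^{-i},\nonumber\\
R_1=U'+2p_2,\qquad R_2=p_2'+2p_3+U^2,\qquad R_3=p_3'+2p_4+2Up_2 .\label{R}
\end{gather}

\subsection{The curvature of the currents}

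The commutator of two flows is
\begin{gather*}
[X_l,X_n]h=z^2\partial_x\Omega_{ln},\qquad \Omega_{ln}=X_lH^{(n)}-X_nH^{(l)}\in H_- .
\end{gather*}
For the standard KP system the analogous curvature vanishes. Here it is given by the
following formula.

\begin{proposition}\label{curv}
$\Omega_{ln}=\pi_-\bigl([B_l,B_n]R\bigr)$. In particular $\Omega_{12}=-2U'R$.
\end{proposition}

\begin{proof}
The operator $X_l+z^2H^{(l)}$ commutes with $\partial_x+h$. The operator $B_n$ is a
polynomial in $\partial_x+h$ with coefficients independent of $z$, and so the same is
true of $[X_l+z^2H^{(l)},B_n]$. Applying this commutator to $1$ gives
\begin{gather}\label{mod}
X_lH^{(n)}+z^2H^{(l)}H^{(n)}\equiv B_n\bigl(z^2H^{(l)}\bigr)=B_nB_l\,z^2\pmod{H_+}.
\end{gather}
Hence $\Omega_{ln}\equiv-[B_l,B_n]z^2$. Now $z^2=H^{(2)}-R$, and $[B_l,B_n]$ preserves
$H_+$. For the last claim, $[B_1,B_2]=-2U'$.
\end{proof}

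\begin{corollary}
No two distinct flows of KP-CH commute identically.
\end{corollary}

\begin{proof}
Let $l<n$ and $h=z+\epsilon fz^{1-n}$ with $f=\sin x$. Then $B_l=\nabla^l$,
$B_n=\nabla^n-n\epsilon f$ and
$R=\epsilon f_xz^{1-n}+2\epsilon fz^{2-n}+O(\epsilon^2)$, where the second term is
absent if $n=2$. The coefficient of $\epsilon^2z^{1-n}$ in $\Omega_{ln}$ is
\begin{gather*}
-n\bigl(\partial_x^l(ff_x)-f\partial_x^{l+1}f\bigr)
=-n\bigl(2^{l-1}-\tfrac12\bigr)\sin(2x+l\pi/2)+\text{const},
\end{gather*}
which depends on $x$.
\end{proof}

\begin{remark}
The obstruction comes from the seed $z^2$ of $J_+$. Replace it by $A\cdot1$, where
$A=(\partial_x+h)^2-\frac14$, and call $\hat J_+$ and $\hat J^{(s)}$ the new space and
currents. Nothing changes when \eqref{Ric} holds. Along the new flows
$(\partial_{t_s}+\hat J^{(s)})A\cdot1=A\hat J^{(s)}\in\hat J_+$, so
$\partial_{t_s}+\hat J^{(s)}$ preserves $\hat J_+$. The curvature then lies in $\hat J_+$
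and is $O(z)$, hence is zero. This is the construction used for the Harry Dym equation
in \cite{PSZ}, with $\partial_x^2-\frac14$ in place of $\partial_x^2$.
\end{remark}

\section{On the integrable reductions}

An \emph{integrable reduction} of a family of flows is a set of series $h$ to which the
flows are tangent and on which they commute. Consider
\begin{gather*}
\cR=\{h:\ R=0\},\qquad \cS=\{h:\ p'=0\}.
\end{gather*}
The set $\cR$ is the first reduction $J^{(1)}=z^4/2$ of \cite{Ort}, with free fields
$a$, $b$, $U$. Its integrability \cite{Ort,FO} can be read from Proposition~\ref{curv}:
on $\cR$ both $X_2$ and all the $\Omega_{ln}$ vanish, and therefore
$X_nR=X_2H^{(n)}+\Omega_{n2}=0$. On $\cS$ all the currents are independent of $x$, so
$\cS$ is the set of common fixed points. There is nothing else.

\begin{theorem}\label{locus}
For a series $h$ on the circle or on an interval, the following are equivalent:
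\begin{enumerate}
\item[$1)$] $[X_l,X_n]h=0$ for all $l$, $n$;
\item[$2)$] $[X_1,X_n]h=0$ for all $n$;
\item[$3)$] $h\in\cR\cup\cS$.
\end{enumerate}
Thus every integrable reduction of KP-CH is contained in $\cR\cup\cS$.
\end{theorem}

\begin{proof}
On $\cS$ the $B_n$ have constant coefficients and commute. So 3) implies 1) by
Proposition~\ref{curv}, and it remains to deduce 3) from 2).

Suppose that $R\ne0$ and $p'\ne0$ at some point. Take an interval around it on which
one coefficient of $R$ has no zeros. Let $j$ be the least index such that $p_j'$ is not
identically zero there, and pass to a subinterval on which $p_j'$ has no zeros. From
$(\nabla f)'=\nabla f'+p'f$ we get by induction
\begin{gather*}
(\nabla^i\cdot1)'=ip_j'z^{i-1-j}+O(z^{i-2-j}).
\end{gather*}
If $B_n=\sum\beta_i\nabla^i$, then $[\nabla,B_n]=\sum\beta_i'\nabla^i$. Differentiating
$B_n\cdot1=z^n+O(z^{-1})$ therefore gives
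\begin{gather*}
[\nabla,B_n]\cdot1=-np_j'z^{n-1-j}+O(z^{n-2-j})+O(z^{-1}).
\end{gather*}
Hence, for some function $\gamma$,
\begin{gather*}
[B_1,B_{j+1}]=-(j+1)p_j',\qquad [B_1,B_{j+2}]=-(j+2)p_j'\nabla+\gamma .
\end{gather*}
By 2) with $n=j+1$, the nonzero series $c=p_j'R=c_1z^{-1}+\cdots$ has constant
coefficients. Substituting $R=c/p_j'$ in Proposition~\ref{curv}, we find
\begin{gather*}
\Omega_{1,j+2}=-(j+2)(cp-c_1)+\delta c
\end{gather*}
for some function $\delta$. By 2) with $n=j+2$, and since $c$ is invertible,
$(j+2)p'=\delta'$. But $p'=O(z^{-1})$, so $p'=0$. This is a contradiction.

Therefore $p'=0$ on the open set where $R\neq0$, and $R'=0$ on that set. It follows that
$(R_i^2)'=0$ everywhere, so $R$ is independent of $x$. Either $R=0$ everywhere, or
$R\ne0$ everywhere and then $p'=0$.
\end{proof}

\begin{remark}
In contrast with KP, the higher stationary constraints $J^{(s)}=z^{s+3}/2$, $s\ge2$, do
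not define integrable reductions. They leave $U$ and $p_2$ free, and
$[X_1,X_2]a=-2\partial_x\bigl(U'(U'+2p_2)\bigr)$.
\end{remark}

\subsection{Three flows on the circle}

For periodic solutions a much weaker hypothesis is enough. We use the unique
continuation theorem of Saut and Scheurer \cite{SS} in the following form. Let $q(y,T)$
be a smooth solution, in a strip $\mathbb R\times(T_-,T_+)$, of
$q_T=cq_{yyy}+r_1q_y+r_0q$, with $c\ne0$ constant and $r_0$, $r_1$ smooth. If $q$
vanishes on an open set, then it vanishes on every line $T=\text{const}$ that meets
this set.

\begin{theorem}\label{three}
Let the coefficients of $h$ be smooth on $S^1\times\cT$, where $\cT$ is a connected open
set in the space of the times involved.
\begin{enumerate}
\item[$1)$] If $h$ solves the equations $t_0$ and $t_1$ of KP-CH, then either $h\in\cR$
at all times, or
\begin{gather}\label{exc}
p=P(z)+\frac{\nu(x)}{z^2},\qquad a=a_0(x)+t_1\nu_x,\qquad
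b=b_0(x)+\tfrac12t_0\nu_x+\tfrac12\partial_x\ln a,
\end{gather}
where $P=z+O(z^{-1})$ has constant coefficients. Conversely, \eqref{exc} solves these
two equations as long as $a>0$.
\item[$2)$] If $h$ solves the equations $t_0$, $t_1$ and $t_s$ for one $s\ge2$, then
either $h\in\cR$ at all times, or $h$ is a time-independent element of $\cS$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since mixed derivatives agree, $\Omega_{12}=-2U'R$ is independent of $x$. The function
$q=U'$ has a zero on the circle, so $qR=0$. Let $\cT_0$ be the open set of times at
which $R$ is not identically zero. We may assume that it is not empty.

\emph{Step 1: $q=0$ on $S^1\times\cT_0$.} On the open set where $q\ne0$ we have $R=0$.
There \eqref{R} gives $p_3=\frac14U''-\frac12U^2$, and \eqref{comp} gives
$X_1U=p_3'-UU'=\frac14U'''-2UU'$. Since $X_1(f')=(X_1f)'-qf'$,
\begin{gather*}
X_1q=\tfrac14q'''-2Uq'-3q^2 .
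\end{gather*}
This equation also holds in the interior of the zero set of $q$, and so everywhere by
continuity. Fix the other times, lift $x$ to $\mathbb R$, and define $y$ by the closed
form $dy=a\,dx+U\,dT_3$. In the coordinates $(y,T_3)$ the equation reads
$q_{T_3}=\frac14q_{yyy}-3Uq_y-3q\cdot q$. As $q$ vanishes on the open set where
$R\ne0$, unique continuation proves the claim.

\emph{Step 2: the form of $p$.} On $S^1\times\cT_0$, equations \eqref{comp} and \eqref{R}
now give
\begin{gather*}
X_1p_j=p_{j+2}'\quad(j\ge1),\qquad X_2U=R_3'-UR_1'=2p_4' .
\end{gather*}
If $p_j$ is independent of $x$, then so is $p_{j+2}'$, which must vanish by periodicity.
For the same reason $p_4'=0$. Starting from $p_1$ and $p_4$, we get $p_j'=0$ for all
$j\ne2$. Thus $p=P+\nu z^{-2}$ with $\nu=p_2$ and $P'=0$. For any such $p$ we have
$z^2p'=\nu'$ and $z^2R'=2\nu'p+\nu''$, and \eqref{comp} becomes
\begin{gather}\label{excflow}
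X_1p=X_2p=0,\qquad X_1a=0,\quad X_1b=\nu_x,\qquad X_2a=2\nu_x,\quad X_2b=(\nu_x/a)_x .
\end{gather}

\emph{Step 3: a third flow.} Suppose that $h$ also solves the flow $X_n$, $n=s+1\ge3$,
and fix a time in $\cT_0$. By \eqref{comp}, for some function $\gamma$,
\begin{gather}\label{third}
z^2(H^{(n)})'=X_nP+(H_1^n)'P+(H_2^n)'+\gamma z^{-2}.
\end{gather}
The series $X_nP$ is independent of $x$ and has no term in $z^{-2}$. Integrating against
$a\,dx$ shows that $X_nP=0$.

On the other hand, $H^{(n)}=B_n\cdot1$ is the value at $(Y_1,Y_2)=(P(z),z^{-2})$ of a
polynomial in $\cF[Y_1,Y_2]$ with leading homogeneous part $(Y_1+\nu Y_2)^n$. Let $I$ be
the prime ideal of real polynomials that vanish at $(P(z),z^{-2})$. After division by
$z^2$, the right-hand side of \eqref{third} is a polynomial of degree at most $2<n$ in
$P$ and $z^{-2}$. So for each $x$ with $\nu'(x)\ne0$, the ideal $I$ contains a polynomial
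with leading part $Y_2(Y_1+\nu(x)Y_2)^{n-1}$.

Assume that $\nu$ is not constant. Then $I\ne0$. Also $I$ is not maximal, because
$z^{-2}$ is transcendental over $\mathbb R$. Hence $I$ is principal. The leading part of
its generator divides $Y_2(Y_1+\nu Y_2)^{n-1}$ for two different values of $\nu$, so it
is proportional to $Y_2$. This makes $z^{-2}$ a constant, which is absurd. Therefore
$h\in\cS$ on $\cT_0$, and all its time derivatives vanish there.

\emph{Step 4: conclusion.} In both cases $p$ is independent of time on each component of
$\cT_0$. For $p=P+\nu z^{-2}$, the identity $R=0$ means that $\nu=0$ and $P^2=z^2+2U$,
which is a condition on $p$ alone. So each component of $\cT_0$ is closed in $\cT$, and
$\cT_0=\cT$. This proves 2). Integration of \eqref{excflow} gives 1) and its converse.
\end{proof}

\subsection{The even times}

The flow $t_1$ is trivial on $\cR$, but the odd times cannot be discarded. Let $\cB$ be
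the set defined by
\begin{gather}\label{B}
E\cdot1=z^2p,\qquad E=\nabla^3-2U\nabla-U' .
\end{gather}
This constraint determines $p_2=-U'$, $p_3,\dots$ and leaves $a$, $b$, $U$ free. On
$\cB$ we have $R_1=-U'$, so its points with nonconstant $U$ lie outside $\cR\cup\cS$.

We shall use the following observation. If $z^2H^{(n)}\in H_+$, comparison of the
nonnegative powers of $z$ gives
\begin{gather}\label{shift}
z^2H^{(n)}=H^{(n+2)}+H_1^np+H_2^n .
\end{gather}
If this holds for two indices $l$ and $n$, then $\Omega_{ln}=0$ by \eqref{mod}.

\begin{proposition}\label{second}
Equation \eqref{shift} holds on $\cB$ for all odd $n$, and $\cB$ is an integrable
reduction of the flows $t_0,t_2,t_4,\dots$.
\end{proposition}

\begin{proof}
We use the standard dictionary with pseudodifferential operators \cite{FMP}. There is a
unique $L=\nabla-U\nabla^{-1}+\cdots$ with $L\cdot1=z$. One has $B_n=(L^n)_+$, and the KP
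flow $\dot p=(H^{(n)})'$ at fixed $a$ acts on the coefficients of $L$ by $\dot L=[B_n,L]$.

The constraint \eqref{B} says that $L^2=\nabla^{-1}E$. For the formal adjoint with
$\nabla^*=-\nabla$ we have $E^*=-E$. Hence $L^*=-\nabla L\nabla^{-1}$, which is the BKP
condition of \cite{DJKM}. For odd $n$ the operator $L^n\nabla^{-1}$ is then self-adjoint
and has zero residue. So $B_n\nabla^{-1}$ is a self-adjoint differential operator, and
$z^2H^{(n)}=(B_n\nabla^{-1})E\cdot1\in H_+$. This gives \eqref{shift} and the vanishing of
the curvatures.

By \eqref{comp} and \eqref{shift}, $X_np=(H^{(n+2)})'+H_1^np'$. The last term, together
with $X_na=\partial_xH_1^n$, is an infinitesimal change of the variable $x$, and it
preserves \eqref{B}. The field $b$ does not enter \eqref{B}. What remains is the KP flow
of $B=B_{n+2}$, under which $\nabla L^2$ varies by
\begin{gather*}
\nabla[B,L^2]=-B^*E-EB .
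\end{gather*}
This is a skew-adjoint differential operator. Its order is at most one, because
$[B,L^2]=-[(L^{n+2})_-,L^2]$. It therefore has the form $-2\dot U\nabla-\dot U'$, and
$X_n$ is tangent to $\cB$.
\end{proof}

\subsection{The Baker--Akhiezer function}

Recall that the Baker--Akhiezer function $\Psi$ of a KP solution $p(y,T)$ is defined by
$d\ln\Psi=p\,dy+\sum H^{(n)}dT_n$. By Theorem~\ref{locus}, and leaving aside the fixed
points, Ortenzi's conjecture for the whole system concerns only $\cR$. There it follows
from the results of \cite{FO}. The next argument covers $\cB$ as well.

\begin{proposition}\label{BA}
Let $h$ be a solution of KP-CH in $\cR$, or a solution of the even-time flows in $\cB$.
Then there is locally a function $\psi$ with $d\ln\psi=h\,dx+\sum J^{(s)}dt_s$. After a
reciprocal transformation $x\mapsto y$ and division by a function independent of $z$,
it is a KP Baker--Akhiezer function for the corresponding times $T_{s+3}$.
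\end{proposition}

\begin{proof}
On $\cR$ we have $z^2\in H_+$, and so $z^2H^{(n)}=B_nz^2\in H_+$. Thus \eqref{shift}
holds in both cases and the form is closed. Its coefficients of $z$ and $z^0$ define $y$
and $\psi_0$:
\begin{gather*}
dy=a\,dx+\sum H_1^n\,dT_{n+2},\qquad d\ln\psi_0=b\,dx+\sum H_2^n\,dT_{n+2}.
\end{gather*}
By \eqref{shift}, $d\ln(\psi/\psi_0)=p\,dy+\sum H^{(n+2)}dT_{n+2}$.
\end{proof}

\section{The bilinear identity}

We return to the full CH hierarchy of Section~\ref{sec:CH}. Functions now belong to the
ring $\cO$ of formal power series in the times $T_{2j+1}$, $\sigma_j$, $j\ge1$, with
coefficients smooth on an open interval. Periodic solutions are lifted to $\mathbb R$.
An element of $\cO$ is called positive if it is positive when all times vanish. A
\emph{Baker--Akhiezer triple} is a set of formal series
\begin{gather}\label{triple}
\psi=e^{\xi}\bigl(\psi_0+O(z^{-1})\bigr),\qquad
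\chi_\pm=e^{\pm(x/2+\eta)}\bigl(1+O(\lambda)\bigr),\\
\xi=yz+\sum_{j\ge1}T_{2j+1}z^{2j+1},\qquad \eta=\frac12\sum_{j\ge1}\sigma_j\lambda^{-j},\nonumber
\end{gather}
where $y$ and all the coefficients lie in $\cO$, and $y_x$, $\psi_0$ are positive. A bar
denotes evaluation at a second copy of $x$ and of all the times. Consider the identity
\begin{gather}\label{BI}
\frac{\psi(z)\bar\psi(-z)-\psi(-z)\bar\psi(z)}{2z}
=\chi_+(\lambda)\bar\chi_-(\lambda)-\chi_-(\lambda)\bar\chi_+(\lambda),\qquad \lambda=z^2 .
\end{gather}
As usual, it means that all partial derivatives of the two sides agree on the diagonal.
It is enough to differentiate in the unbarred variables. Such a derivative lies in
$\cO((\lambda^{-1}))$ on the left and in $\cO((\lambda))$ on the right, so \eqref{BI}
forces it to be a Laurent polynomial.

\begin{theorem}\label{bil}
If a Baker--Akhiezer triple satisfies \eqref{BI}, then
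\begin{gather*}
m=y_x^2,\qquad h=\partial_x\ln\psi,\qquad k_\pm=\partial_x\ln\chi_\pm
\end{gather*}
solve the full CH hierarchy \eqref{Ric}, \eqref{full}. Every solution with $m>0$ is
obtained in this way.
\end{theorem}

\begin{proof}
Assume \eqref{BI}. Each side has the form $K=f_1\bar f_2-f_2\bar f_1$, where
$(f_1,f_2)$ is $(\psi(z),\psi(-z)/2z)$ or $(\chi_+,\chi_-)$. A vertical line will denote
restriction to the diagonal. The Wronskian $K_x|$ is a Laurent polynomial which is $O(1)$
at infinity and $1+O(\lambda)$ at zero. Hence it equals $1$. By Cramer's rule, all four
functions solve
\begin{gather}\label{lin}
f_{xx}=Qf,\qquad \partial_\theta f=W_\theta f_x-\tfrac12(\partial_xW_\theta)f,
\end{gather}
with the Laurent polynomials $Q=-K_{xx\bar x}|$ and $W_\theta=\partial_\theta K|$. Here
the absence of $f_x$ in the first equation and the coefficient of $f$ in the second
express the constancy of the Wronskian.

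At infinity $Q=h_x+h^2=y_x^2\lambda+O(z)$, and at zero
$Q=\partial_xk_++k_+^2=\frac14+O(\lambda)$. So $Q=\frac14+\lambda m$, which is
\eqref{Ric}. The value of the Wronskian gives $\psi(z)\psi(-z)=v$ and
$\chi_+\chi_-=\tilde v$, whence
\begin{gather*}
W_\theta=\frac v{2z}\,\partial_\theta\ln\frac{\psi(z)}{\psi(-z)}
=\tilde v\,\partial_\theta\ln\frac{\chi_+}{\chi_-}.
\end{gather*}
For $\theta=T_{2j+1}$ this is $\lambda^jv+O(1)$ at infinity and $O(\lambda)$ at zero. For
$\theta=\sigma_j$ it is $O(1)$ at infinity and $\lambda^{-j}\tilde v+O(\lambda)$ at zero.
In both cases $W_\theta=V_\theta$, and \eqref{lin} gives \eqref{full}.

Conversely, take a solution. For two times $\theta$, $\vartheta$, equation \eqref{full}
gives
\begin{gather*}
\partial_\theta N_\vartheta(g)-\partial_\vartheta N_\theta(g)=Zg-\tfrac12Z_x,\qquad
Z=\partial_\theta V_\vartheta-\partial_\vartheta V_\theta
+V_\vartheta\partial_xV_\theta-V_\theta\partial_xV_\vartheta .
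\end{gather*}
Subtract these relations for $g=h(\pm z)$, and then for $g=k_\pm$. By \eqref{asy},
$2zZ/v=O(z)$ at infinity and $Z/\tilde v=O(\lambda)$ at zero. The Laurent polynomial $Z$
is therefore zero, and the forms $g\,dx+\sum N_\theta(g)\,d\theta$ are closed. By
\eqref{asy}, the exponentials of suitable primitives form a triple \eqref{triple}.

This triple solves \eqref{lin} with $Q=\frac14+\lambda m$ and $W_\theta=V_\theta$, so the
two Wronskians are constant. We make them equal to $1$ by multiplying $\psi$ by an even
constant series and $\chi_+$ by a constant series $1+O(\lambda)$. Both sides of
\eqref{BI} now solve \eqref{lin} in the unbarred variables, with $K|=0$ and $K_x|=1$.
These data determine all derivatives on the diagonal, as the same Laurent polynomials on
both sides.
\end{proof}

If only the local times are kept, $\chi_\pm$ can be eliminated. This answers the question
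of \cite{Ort}.

\begin{corollary}
The solutions $m>0$ of the local CH hierarchy are exactly the functions $y_x^2$, where
$\psi$ has the form \eqref{triple} and satisfies
\begin{gather*}
\res_z\ z^{2j-2}\,\psi(z)\bar\psi(-z)=2\delta_{j0}\sinh\frac{x-\bar x}2,\qquad j\ge0 .
\end{gather*}
\end{corollary}

\begin{proof}
These equations say that the left-hand side $K$ of \eqref{BI} has no negative powers of
$\lambda$ and has constant term $2\sinh\frac{x-\bar x}2$. They give $K_x|=1+O(\lambda)$,
$Q=\frac14+O(\lambda)$ and $W_\theta=O(\lambda)$, which is all that was used above at
$\lambda=0$. Conversely, for local times $V_\theta$ and $Z$ are polynomials divisible by
$\lambda$. So $\psi$ is constructed as before, and \eqref{lin} is polynomial in
$\lambda$. At $\lambda=0$ it reduces to $f_{xx}=f/4$, $\partial_\theta f=0$, which
determines the constant term of $K$.
\end{proof}

\subsection{The tau functions}

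Since $y_x>0$, we may use $T_1=y$ as an independent variable in place of $x$. Write
$T=(T_1,T_3,\dots)$, $\sigma=(\sigma_1,\sigma_2,\dots)$ and
\begin{gather*}
\{z\}=\bigl(z^{-1},\tfrac13z^{-3},\tfrac15z^{-5},\dots\bigr),\qquad
[\lambda]=\bigl(\lambda,\tfrac12\lambda^2,\tfrac13\lambda^3,\dots\bigr).
\end{gather*}

\begin{theorem}\label{tau}
The solutions of the full CH hierarchy with $m>0$ are exactly those given by
\begin{gather}\label{param}
x=\ln\frac{\tau_+}{\tau_-},\qquad m=\frac{\tau_+^2\tau_-^2}{\tau^4},\qquad
u=\frac12\,\partial_{\sigma_1}\ln\frac{\tau_+}{\tau_-},
\end{gather}
where $\tau$, $\tau_\pm$ are positive functions of $(T,\sigma)$ that satisfy, with
$\lambda=z^2$,
\begin{multline}\label{Hir}
\frac1{2z}\Bigl(e^{\xi-\bar\xi}\,\tau(T-\{z\},\sigma)\,\tau(\bar T+\{z\},\bar\sigma)
-e^{\bar\xi-\xi}\,\tau(T+\{z\},\sigma)\,\tau(\bar T-\{z\},\bar\sigma)\Bigr)\\
=e^{\eta-\bar\eta}\,\tau_+(T,\sigma-[\lambda])\,\tau_-(\bar T,\bar\sigma+[\lambda])
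-e^{\bar\eta-\eta}\,\tau_-(T,\sigma+[\lambda])\,\tau_+(\bar T,\bar\sigma-[\lambda]).
\end{multline}
The corresponding Baker--Akhiezer triple is
\begin{gather}\label{Sato}
\psi=e^\xi\,\frac{\tau(T-\{z\},\sigma)}{\sqrt{\tau_+\tau_-}},\qquad
\chi_\pm=e^{\pm\eta}\,\frac{\tau_\pm(T,\sigma\mp[\lambda])}{\sqrt{\tau_+\tau_-}} .
\end{gather}
\end{theorem}

\begin{proof}
Assume \eqref{Hir}. The coefficient of $\lambda^0$ in its $y$-derivative on the diagonal
is $\tau^2=\tau_-\partial_y\tau_+-\tau_+\partial_y\tau_-$. So $x=\ln(\tau_+/\tau_-)$ has
$x_y=\tau^2/(\tau_+\tau_-)>0$. Then \eqref{Sato} is a Baker--Akhiezer triple satisfying
\eqref{BI}, and Theorem~\ref{bil} applies. The coefficient of $z$ in $N_{\sigma_1}(h)$
gives $\partial_{\sigma_1}y=-2uy_x$ at fixed $x$. This means $\partial_{\sigma_1}x=2u$ at
fixed $y$, and \eqref{param} follows.

For the converse we must write a triple satisfying \eqref{BI} in the form \eqref{Sato}.
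We adapt the method of shifts of \cite{DJKM}. Put
\begin{gather*}
\psi=\psi_0e^\xi w(z),\qquad \chi_\pm=\psi_0e^{\pm\eta}w_\pm(\lambda),\qquad
\phi_\pm=w_\pm(0)=e^{\pm x/2}/\psi_0 .
\end{gather*}
The factor $\psi_0\bar\psi_0$ cancels from \eqref{BI}. A superscript $\zeta$ or $\omega$
will denote the shift $T\mapsto T-\{\zeta\}$ or $T\mapsto T-\{\omega\}$. A superscript
$\mu$ or $\nu$ will denote the shift $\sigma\mapsto\sigma-[\mu]$ or
$\sigma\mapsto\sigma-[\nu]$. Then
\begin{gather*}
e^{\xi^\zeta-\xi}=\Bigl(\frac{1-z/\zeta}{1+z/\zeta}\Bigr)^{1/2},\qquad
e^{\eta^\mu-\eta}=(1-\mu/\lambda)^{1/2}.
\end{gather*}
We evaluate \eqref{BI} at two shifts of the same point. To clear the roots, we multiply
by $(1-\lambda/\zeta^2)^{1/2}$ for each shift $\zeta$ of $T$ and by
$(1-\mu/\lambda)^{1/2}$ for each shift $\mu$ of $\sigma$. All identities are power series
in $\zeta^{-1}$, $\omega^{-1}$, $\mu$, $\nu$.

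\emph{Two shifts of $T$.} Shift the unbarred variables by $\omega$ and the barred ones by
$\zeta$. The left-hand side becomes $(F(z)-F(-z))/2z$, where
\begin{gather*}
F(z)=(1-z/\omega)(1+z/\zeta)\,w^\omega(z)\,w^\zeta(-z).
\end{gather*}
It has no positive powers of $\lambda$, and the right-hand side has no negative ones. So
it is independent of $z$. Comparing $z=\zeta$ with $z=\omega$ gives
$w^\omega(\zeta)w^\zeta(-\zeta)=w^\zeta(\omega)w^\omega(-\omega)$. The case
$\omega^{-1}=0$ and then the general case yield
\begin{gather}\label{c1}
w(\zeta)\,w^\zeta(-\zeta)=1,\qquad
\frac{w^\omega(\zeta)}{w(\zeta)}=\frac{w^\zeta(\omega)}{w(\omega)} .
\end{gather}

\emph{Two shifts of $\sigma$.} Shift the unbarred variables by $\mu$ and the barred ones
by $\nu$. The left-hand side is $O(\lambda^{-1})$ at infinity, so
\begin{gather*}
(\lambda-\mu)\,w_+^\mu(\lambda)w_-^\nu(\lambda)-(\lambda-\nu)\,w_-^\mu(\lambda)w_+^\nu(\lambda)
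\end{gather*}
is independent of $\lambda$. Comparing $\lambda=\nu$ with $\lambda=\mu$ gives
$w_+^\mu(\nu)w_-^\nu(\nu)=w_-^\mu(\mu)w_+^\nu(\mu)$. Set $\rho(\mu)=w_+(\mu)/\phi_+^\mu$.
The case $\nu=0$ and then the general case yield
\begin{gather}\label{c2}
w_-^\mu(\mu)=\frac{\phi_-}{\rho(\mu)},\qquad
\frac{\rho^\mu(\nu)}{\rho(\nu)}=\frac{\rho^\nu(\mu)}{\rho(\mu)} .
\end{gather}

\emph{One shift of each kind.} Put $\alpha=\phi_+^\mu\phi_-^\zeta$,
$\beta=\phi_-\phi_+^{\mu\zeta}$ and $\kappa=(1-\mu/\zeta^2)^{1/2}$. Shift the unbarred
variables by $\mu$ and the barred ones by $\zeta$. With
$G(z)=(1+z/\zeta)w^\mu(z)w^\zeta(-z)$ we get
\begin{gather*}
(1-\mu/\lambda)^{1/2}\,\frac{G(z)-G(-z)}{2z}
=(1-\lambda/\zeta^2)^{1/2}\Bigl((1-\mu/\lambda)\,w_+^\mu w_-^\zeta-w_-^\mu w_+^\zeta\Bigr).
\end{gather*}
The left-hand side is $\zeta^{-1}+O(\lambda^{-1})$ at infinity, and the right-hand side
is $-\mu\alpha/\lambda+O(1)$ at zero. So both equal $\zeta^{-1}-\mu\alpha/\lambda$. Put
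$z=\zeta$ on the left and $\lambda=\mu$ on the right. By \eqref{c1} and \eqref{c2},
\begin{gather}\label{c3a}
\kappa\,\frac{w^\mu(\zeta)}{w(\zeta)}=1-\frac{\mu\alpha}\zeta,\qquad
\kappa\beta\,\frac{\rho^\zeta(\mu)}{\rho(\mu)}=\alpha-\frac1\zeta .
\end{gather}
Now apply both shifts to the barred variables instead. In the same way both sides equal
$\zeta^{-1}+\mu\beta/\lambda$, and $z=\zeta$ gives
$\kappa\,w(\zeta)/w^\mu(\zeta)=1+\mu\beta/\zeta$. Multiplying this by the first equation
in \eqref{c3a}, we obtain $\alpha-\zeta^{-1}=\beta(1-\mu\alpha/\zeta)$. Hence \eqref{c3a}
gives
\begin{gather}\label{c3}
\frac{\rho^\zeta(\mu)}{\rho(\mu)}=\frac{w^\mu(\zeta)}{w(\zeta)} .
\end{gather}

\emph{Construction of $\tau$.} Add auxiliary variables $T_2,T_4,\dots$, on which the data
do not depend. Let
\begin{gather*}
\Delta_1(\epsilon)=\exp\Bigl(-\sum_{j\ge1}\frac{\epsilon^j}j\,\partial_{T_j}\Bigr),\qquad
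d_1(\epsilon)=\sum_{j\ge1}\epsilon^{j-1}\partial_{T_j},\qquad
f_1(\epsilon)=\ln w(\epsilon^{-1}).
\end{gather*}
Define $\Delta_2$ and $d_2$ in the same way with the $\sigma_j$, and let
$f_2(\epsilon)=\ln\rho(\epsilon)$. The symmetry relations in \eqref{c1}, \eqref{c2} and
\eqref{c3} read
\begin{gather*}
(\Delta_i(\epsilon)-1)f_l(\delta)=(\Delta_l(\delta)-1)f_i(\epsilon),\qquad i,l=1,2 .
\end{gather*}
Apply $\Delta_i(\epsilon)^{-1}\Delta_l(\delta)^{-1}\partial_\epsilon\partial_\delta$. With
$g_i=-\Delta_i^{-1}\partial_\epsilon f_i$, we find
$d_i(\epsilon)g_l(\delta)=d_l(\delta)g_i(\epsilon)$. The coefficients of $g_1$ and $g_2$
are thus the components of a closed one-form, which we write as $d\ln\tau$. Then
$\partial_\epsilon\Delta_i\ln\tau=\partial_\epsilon f_i$ and $f_i(0)=0$, so
$(\Delta_i-1)\ln\tau=f_i$.

By the first relation in \eqref{c1}, $\ln\tau$ is fixed by
$\Delta_1(\epsilon)\Delta_1(-\epsilon)=\exp(-\sum_j\epsilon^{2j}\partial_{T_{2j}}/j)$. So
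$\tau$ does not depend on the auxiliary variables, and
\begin{gather*}
w(\zeta)=\tau^\zeta/\tau,\qquad \rho(\mu)=\tau^\mu/\tau .
\end{gather*}
Finally set $\tau_\pm=\phi_\pm\tau$. The definition of $\rho$ and the first relation in
\eqref{c2} give $w_\pm(\lambda)=\tau_\pm(T,\sigma\mp[\lambda])/\tau$. Since
$\psi_0=\tau/\sqrt{\tau_+\tau_-}$, this is \eqref{Sato}, and \eqref{BI} becomes \eqref{Hir}.
\end{proof}

\begin{remark}
In Hirota's notation, the first derivatives of \eqref{Hir} contain
\begin{gather*}
D_y\,\tau_+\cdot\tau_-=\tau^2,\qquad
D_yD_{\sigma_1}\,\tau\cdot\tau=-2\tau_+\tau_-,\qquad
2D_{T_3}\,\tau_+\cdot\tau_-=D_y^2\,\tau\cdot\tau .
\end{gather*}
Up to an exponential factor in the tau functions, the second equation is one of those
used for \eqref{CH} in \cite{OMF}. There is no conflict with the absence of a tau
structure in the sense of \cite{DZ}: the spatial variable of the tau functions is $y$,
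and $x$ is a dependent variable.
\end{remark}

\section{Conclusion}

The KP-CH system differs from KP more deeply than the non-invariance of $J_+$ suggests.
Its flows have a nonzero curvature. Apart from fixed points, they all commute only on the
first reduction, and on the circle three of them are enough to force this.

The bilinear part of the KP theory, on the other hand, survives for both branches of the
CH hierarchy. They correspond to the expansions of one kernel at $\lambda=\infty$ and at
$\lambda=0$, and the equality of the two expansions is equivalent to the hierarchy.

The bilinear results are formal in the times and assume $m>0$, as the local flows
require. We have also not classified the integrable reductions of arbitrary subfamilies
of the KP-CH flows. In particular, we do not know whether the even times have nontrivial
ones outside $\cR\cup\cB$.

\begin{thebibliography}{99}\small

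\bibitem{AvdL} Aratyn H., van de Leur J., Clifford algebra derivations of tau-functions
for two-dimensional integrable models with positive and negative flows, \emph{SIGMA}
\textbf{3} (2007), 020, nlin.SI/0605027.

\bibitem{CH} Camassa R., Holm D.D., An integrable shallow water equation with peaked
solitons, \emph{Phys. Rev. Lett.} \textbf{71} (1993), 1661--1664.

\bibitem{CLOP} Casati P., Lorenzoni P., Ortenzi G., Pedroni M., On the local and nonlocal
Camassa--Holm hierarchies, \emph{J. Math. Phys.} \textbf{46} (2005), 042704.

\bibitem{DJKM} Date E., Jimbo M., Kashiwara M., Miwa T., Transformation groups for soliton
equations, in \emph{Non-linear Integrable Systems}, World Scientific, Singapore, 1983,
39--119.

\bibitem{DZ} Dubrovin B., Zhang Y., Normal forms of hierarchies of integrable PDEs,
Frobenius manifolds and Gromov--Witten invariants, math.DG/0108160.

\bibitem{FMP} Falqui G., Magri F., Pedroni M., Bihamiltonian geometry, Darboux coverings,
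and linearization of the KP hierarchy, \emph{Comm. Math. Phys.} \textbf{197} (1998),
303--324.

\bibitem{FO} Falqui G., Ortenzi G., The Sato Grassmannian and the CH hierarchy,
arXiv:0802.4428.

\bibitem{Fu} Fuchssteiner B., Some tricks from the symmetry-toolbox for nonlinear
equations: generalizations of the Camassa--Holm equation, \emph{Phys. D} \textbf{95}
(1996), 229--243.

\bibitem{Len} Lenells J., The correspondence between KdV and Camassa--Holm,
\emph{Int. Math. Res. Not.} (2004), no.~71, 3797--3811.

\bibitem{Mat} Matsuno Y., Parametric representation for the multisoliton solution of the
Camassa--Holm equation, \emph{J. Phys. Soc. Japan} \textbf{74} (2005), 1983--1987.

\bibitem{McK} McKean H.P., The Liouville correspondence between the Korteweg--de Vries and
the Camassa--Holm hierarchies, \emph{Comm. Pure Appl. Math.} \textbf{56} (2003), 998--1015.

\bibitem{OMF} Ohta Y., Maruno K., Feng B.-F., An integrable semi-discretization of the
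Camassa--Holm equation and its determinant solution, arXiv:0805.2843.

\bibitem{Ort} Ortenzi G., Some remarks on the KP system of the Camassa--Holm hierarchy,
\emph{SIGMA} \textbf{3} (2007), 047, nlin/0703025.

\bibitem{Par} Parker A., On the Camassa--Holm equation and a direct method of solution.
I.~Bilinear form and solitary waves, \emph{Proc. R. Soc. Lond. A} \textbf{460} (2004),
2929--2957.

\bibitem{PSZ} Pedroni M., Sciacca V., Zubelli J.P., On the bi-Hamiltonian theory for the
Harry Dym equation, math-ph/0112035.

\bibitem{PZ} Prokofev V., Zabrodin A., Bilinear formalism for Schwarzian KP and Harry Dym
hierarchies, arXiv:2605.00235.

\bibitem{SS} Saut J.-C., Scheurer B., Unique continuation for some evolution equations,
\emph{J. Differential Equations} \textbf{66} (1987), 118--139.

\bibitem{Sch} Schiff J., The Camassa--Holm equation: a loop group approach, \emph{Phys. D}
\textbf{121} (1998), 24--43.

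\end{thebibliography}
\end{document}
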